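\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amscd,amsthm}
\title{Exponents of Nil groups of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bfD}{{\mathbf D}}
\newcommand{\bfE}{{\mathbf E}}
\newcommand{\bfK}{{\mathbf K}}
\newcommand{\bfN}{{\mathbf N}}
\newcommand{\bfY}{{\mathbf Y}}
\newcommand{\THH}{{\mathbf{THH}}}
\newcommand{\TC}{{\mathbf{TC}}}
\newcommand{\Kinv}{{\mathbf K}^{\mathrm{inv}}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\Gamma}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
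\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\nil}{Nil}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\all}{all}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremone}{Theorem 1}
\newtheorem*{theoremtwo}{Theorem 2}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
We give explicit bounds for the exponents of the Farrell Nil groups $NK_n(RG,\alpha)$ of a finite group $G$, solving a problem of Chinburg, Pappas, and Taylor, and we prove lower bounds for $R=\Z$. In that case the $p$-part of the exponent grows linearly in $n$ if the Sylow $p$-subgroups of $G$ have exponent $p$, and exponentially if their exponent is larger.
\end{abstract}
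\maketitle

\section{Statement of Results}

Let $\alpha$ be an automorphism of a ring $S$, with twisted polynomial ring $S_\alpha[t]$. For $n\geq 0$, Farrell's Nil group is
$$
NK_n(S,\alpha)=\ker\big(K_n(S_\alpha[t])\to K_n(S)\big).
$$
For $\alpha=\id$ this is Bass' group $NK_n(S)$.

Now let $G$ be a finite group with an automorphism $\alpha$. The groups $NK_n(\Z G,\alpha)$ account for the failure of finite generation in the $K$-theory of virtually cyclic groups. Chinburg, Pappas, and Taylor \cite{CPT}, using an idea of Morrow, recently proved that each of them is annihilated by some power of $|G|$. For $\alpha\neq\id$ their argument does not produce a specific power, and they pose the problem of finding one \cite[\S1.4]{CPT}. We solve this problem and describe how the exponent grows with $n$.

Fix a prime $p$ dividing $|G|$, with valuation $v_p$. For an abelian group $M$, let $e_p(M)$ be the least $e\geq0$ with $p^eM_{(p)}=0$. Put $i=\lfloor n/2\rfloor$ and define $m,d,\ell(n)\geq 0$ by
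\begin{align*}
p^m&=\text{the exponent of a Sylow $p$-subgroup of $G$},\\
p^d&=\text{the $p$-part of $|G|\cdot\operatorname{order}(\alpha)$},\\
p^{\ell(n)}&=\text{the smallest power of $p$ greater than $n/2$}.
\end{align*}
Finally, put $b(1,n)=\ell(n)$ and
$$
b(m,n)=(m-1)(i+1)+\Big\lfloor\frac{i+1}{p-1}\Big\rfloor+\ell(n)+4\qquad(m\geq2).
$$

\begin{theorem}\label{upper}
Let $R$ be a commutative regular noetherian ring, flat over $\Z$, with $R/p$ regular. Then
$$
e_p\big(NK_n(RG,\alpha)\big)\leq b(m,n)+2d.
$$
\end{theorem}

These are the coefficient rings considered in \cite{CPT}. For $\alpha=\id$ that paper obtains the bound $m(n+3)+v_p(|G|)+3+a(p,n)$, with a correction term $a(p,n)\geq 0$ which vanishes for $p\geq 3+n/2$. Theorem \ref{upper} at least halves the coefficient of $n$. For $m=1$ it replaces a bound on the exponent which is exponential in $n$ by a linear one.

For the cyclic group $C_p$ of order $p$, the value $b(1,n)$ is attained.

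\begin{theorem}\label{prime}
$$
NK_n(\Z C_p)\cong\bigoplus_{s=1}^{\ell(n)}~\bigoplus_{\N}\Z/p^s .
$$
\end{theorem}

This calculation rests on ideas of Land-Tamme, Krause-Nikolaus, and Bay\i nd\i r-Moulinos; see Remark \ref{credit}. For an arbitrary finite group we have the following lower bounds.

\begin{theorem}\label{lower}
Let $n\geq 2$ and $e=e_p\big(NK_n(\Z G,\alpha)\big)$.
\begin{enumerate}
\item $e\geq \ell(n)-1-d$.
\item $e\geq (m-1)i-v_p(i!)-\ell(n+1)-d$.
\item If $p=2$ and $m\geq2$, then $e\geq v_2(i!)-\frac{n+1}{3}-2\ell(n+1)-d$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{growth}
Let $\epsilon_n$ be the exponent of $NK_n(\Z G,\alpha)_{(p)}$.
\begin{enumerate}
\item If $m=1$, then $\epsilon_n/n$ stays between two positive constants.
\item If $m\geq 2$, then $\epsilon_n$ grows exponentially, and
$$
\Big|\log_p\epsilon_n-\frac{(m-1)n}{2}\Big|\leq\frac{n}{2(p-1)}+O(\log n).
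$$
\end{enumerate}
In particular, the exponent of $NK_n(\Z G,\alpha)$ is bounded by a polynomial in $n$ if and only if the exponent of $G$ is square-free.
\end{corollary}

The guiding idea comes from Davis \cite{D}. He shows that the Nil part of $K_n(S[\Z^k])$ is a sum over the maximal cyclic subgroups $Z\subset\Z^k$, where $Z$ contributes the homology of the torus $B(\Z^k/Z)$ with coefficients in the rank one answer. We organize topological cyclic homology in the same way. For Theorem \ref{prime} the ambient group is a lattice $\Z^2$ of weights. For Theorem \ref{lower} it is $C_{p^m}\times\Z$, which has rank one but infinitely many maximal cyclic subgroups. The tori become lens spaces, and the exponential growth comes from the maps of lens spaces induced by $C_{p^m}\to C_p$. The main step in Theorem \ref{upper} bounds the same contributions from above.

The results pass to infinite groups. For a group $\g$, let $E_{\fin}$, $E_{\vc}$, and $E_{\all}$ be the classifying spaces for the families of finite, virtually cyclic, and all subgroups. Using the equivariant homology theory of Davis-L\"uck \cite{DL} for the ring $\Z$, put
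$$
\nil_n(\g)=H_n^\g(E_{\all},E_{\fin};\bfK).
$$
When $\g$ satisfies the Farrell-Jones conjecture in $K$-theory, this is a direct summand of $K_n(\Z\g)$ by Bartels \cite{B}.

\begin{corollary}\label{hyperbolic}
Let $\g$ be a word hyperbolic group, or the product of a finite group with $\Z^k$. Let $p^m$ be the largest order of a $p$-element commuting with an element of infinite order, and suppose $m\geq1$. Then (1) and (2) of Corollary \ref{growth} hold for the exponent of $\nil_n(\g)_{(p)}$.
\end{corollary}

\begin{corollary}\label{fj}
Suppose that $\g$ satisfies the Farrell-Jones conjecture in $K$-theory, that its finite subgroups have bounded order, and that $E_{\vc}$ has a finite-dimensional model. If $\g$ has no element of order $p^2$, then the exponent of $\nil_n(\g)_{(p)}$ is bounded by a polynomial in $n$.
\end{corollary}

The corollaries are proved in Section \ref{consequences}.

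\section{NK-groups and permutation modules}\label{perm}

Our first task is to trade the group ring of a cyclic $p$-group for rings in which $p$ is nilpotent, so that trace methods apply. In this section $R$ is \'etale over a polynomial ring $\Z_{(p)}[x_1,\dots,x_k]$.

Write $\bfK$, $\THH$, and $\TC$ for nonconnective $K$-theory, topological Hochschild homology, and topological cyclic homology. Write $\Sp$ for the sphere spectrum and $\T$ for the circle group. \emph{In Sections \ref{perm}--\ref{lowersection} all spectra are $p$-completed.} If $\bfE$ is a functor on ring spectra or linear categories, $N\bfE(S)$ is the cofiber of the split map $\bfE(S)\to\bfE(S[t])$. For $\cB\subset\cA$, the cofiber of $\bfE(\cB)\to\bfE(\cA)$ is written $\bfE(\cA,\cB)$. We use the following facts.

\begin{itemize}
\item[(T1)] $\bfK$, $\THH$, and $\TC$ are Morita invariant and take Verdier sequences to cofiber sequences. Let $\Kinv$ be the fiber of the trace $\bfK\to\TC$. If $B$ is a connective ring spectrum and $I\subset\pi_0B$ is a nilpotent ideal, then $B\to\pi_0B/I$ induces an equivalence on $\Kinv$ and an isomorphism on $K_q$ for $q\leq0$ \cite{DGM,LT1}.
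\item[(T2)] If $X$ is a connective cyclotomic spectrum, $\TC(X)$ is the fiber of $\varphi-\mathrm{can}:X^{h\T}\to X^{t\T}$. If the Frobenius $\varphi$ is zero, this is $\Sigma X_{h\T}$ \cite{NS}.
\item[(T3)] $\TC$ preserves colimits of connective cyclotomic spectra \cite[\S2]{CMM}.
\item[(T4)] For a pointed monoid $\Pi$ with cyclic bar construction $B^{cy}\Pi$, there is a cyclotomic equivalence $\THH(S\wedge\Pi)\simeq\THH(S)\wedge B^{cy}\Pi$ \cite{HM}.
\item[(T5)] Let $w_0\geq1$ and $X=\bigvee_{w\geq w_0}X_w$, where $X_w$ is $2w$-connective and $\varphi$ maps $X_w$ to $X_{pw}^{tC_p}$. Then $\TC(X)$ is $(2w_0+1)$-connective. Indeed, by (T2) it is the limit of a tower with layers $\Sigma(X_w)_{h\T}$.
\end{itemize}

By Weibel \cite{We}, $NK_n$ commutes with localization at a set of integers, for rings flat over $\Z$. So if $C$ is a finite $p$-group, the groups $NK_*(RC)$ are $p$-primary torsion. For cyclic $C$ we will show that the homotopy groups of the completed spectrum $N\bfK(RC)$ are also $p$-primary torsion. Since $p$ is invertible on the fiber of the completion map, that fiber is then trivial, and $\pi_nN\bfK(RC)=NK_n(RC)$.

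Let $C$ be a nontrivial cyclic $p$-group, $H$ its subgroup of index $p$, and $Q=C/H$. Consider the additive categories
$$
\cF(C)\subset\cI(C)\subset\cP(C).
$$
Here $\cP(C)$ consists of the finitely generated permutation $RC$-modules, $\cI(C)$ of those induced from permutation $RH$-modules, and $\cF(C)$ of the free ones. The two subcategories are ideals for $\otimes_R$.

Let $\cB\subset\cA$ be any two of these, and let $\Ch$ denote the stable $\infty$-category of bounded chain complexes up to chain homotopy. Given $M\in\cA$, choose an augmented complex $X_\bullet\to M$ with all $X_j$ in $\cB$ which becomes exact under $\Hom(X,-)$ for every $X\in\cB$. The endomorphism spectrum $B$ of $M$ in the Verdier quotient $\Ch\cA/\Ch\cB$ is the cone of
\begin{equation}\label{cone}
\Hom(M,X_\bullet)\to\Hom(M,M).
\end{equation}
Thus $B$ is connective, and $\pi_0B$ is $\End(M)$ modulo the maps factoring through $\cB$. If $M$ generates the quotient, then $\bfE(\cA,\cB)\simeq\bfE(B)$ and $N\bfE(\cA,\cB)\simeq N\bfE(B)$ for the functors in (T1).

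Let $\Sp[u]$ be the free associative ring spectrum on a class $u$ of degree $2$. For a ring $S$, put $S[u]=S\wedge\Sp[u]$. This is the graded polynomial ring with zero differential.

\begin{lemma}\label{permlemma}
With this notation the following hold.
\begin{enumerate}
\item $N\bfK(\cP(C))$ is contractible.
\item The quotient of $\cP(C)$ by the maps factoring through $\cF(C)$ is a nilpotent extension of a category $\overline{\cP}(C)$ on which the elements of $C$ act as the identity. This category is Morita equivalent to $R\otimes\overline E$ for a finite semisimple $\F_p$-algebra $\overline E$.
\item $N\bfK(\cP(C),\cF(C))\simeq\Sigma N\bfK(RC)$ is $1$-connective.
\item $N\THH(\cP(C),\cF(C))$ is connective, and $|C|$ annihilates its homotopy groups.
\item $\Sigma N\bfK(\cI(C))\simeq N\bfK((R/p)[u])$.
\item $p^{\ell(n)}$ annihilates $\pi_nN\bfK(\cI(C))$.
\end{enumerate}
\end{lemma}

\begin{proof}
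Let $E=\End_{\Z C}(\bigoplus_{D\leq C}\Z[C/D])$, so that $\cP(C)$ is Morita equivalent to $R\otimes E$. Modules over $E$ are cohomological Mackey functors, and $E$ has finite global dimension because $C$ is cyclic \cite{A,BSW}. The ring $R$ is flat over $\Z$ and has a finite projective resolution as a bimodule. Hence the noetherian ring $R\otimes E$ has finite global dimension too, which gives (1).

Multiplication by $|C|$ on a module $M$ factors through $\Z C\otimes M$. So the quotient of $E$ by the maps factoring through free modules is a finite ring of $p$-power order. Let $\overline E$ be this ring modulo its radical. A central unit of $p$-power order in $\overline E$ is trivial, and (2) follows. Since $R\otimes\overline E$ is regular, (3) follows from (1), (2), and (T1).

The category $\Ch\cP(C)[t]/\Ch\cF(C)[t]$ is symmetric monoidal. Its $\THH$ is therefore an algebra over the endomorphism spectrum of its unit, whose $\pi_0$ is $R[t]/|C|$. It is connective by \eqref{cone}. This proves (4).

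The quotient $\Ch\cP(C)/\Ch\cI(C)$ is generated by its unit, with endomorphism spectrum $R\otimes_\Z A$, where $A$ is the corresponding $E_\infty$-ring for $\Z C$. In \eqref{cone} we may use the periodic free $\Z Q$-resolution of $\Z$, because it splits over $H$. It follows that $A$ does not change when $C$ is replaced by $Q$. It also follows that the functor to the stable module category of $\Z Q$ identifies $A$ with $\tau_{\geq0}\Z^{tQ}$. In particular $\pi_*A=\F_p[u]$.

By the Hopkins-Mahowald theorem \cite[Theorem 4.18]{MNN}, an $E_2$-ring with $p=0$ in $\pi_0$ receives an $E_2$-map from $H\F_p$. Choose such a map
\begin{equation}\label{invariant}
H\F_p\to A^{h\Aut Q}\to A.
\end{equation}
Multiplying it with the map $\Sp[u]\to A$ classifying $u$ gives an equivalence of associative ring spectra $\F_p[u]\simeq A$. By \cite[Theorem 7.5.0.6]{Lu}, $R=H\Z\wedge\Sp_R$ for an $E_\infty$-ring $\Sp_R$ \'etale over $\Sp_{(p)}[\N^k]$. Hence
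$$
R\otimes_\Z A\simeq\Sp_R\wedge A\simeq(R/p)[u].
$$
Together with (1), this proves (5).

For (6), put $S=(R/p)[t]$ and $q=p^{\ell(n)}$. As $R/p$ is regular, it suffices by (5) to show that $q$ annihilates $\pi_{n+1}$ of the fiber of $\bfK(S[u])\to\bfK(S)$. Let $\sigma\in GL_q(\F_p)$ be the cyclic permutation matrix, and consider the $S$-algebra map
$$
S[u]\to M_q(S[u]),\qquad u\mapsto\sigma u.
$$
The matrix $\sigma$ is conjugate to a unipotent triangular matrix. So by additivity this map induces multiplication by $q$ on $K$-groups. It factors through the subring $\Lambda=\bigoplus_{w\geq0}\Lambda_0\sigma^wu^w$, where $\Lambda_0$ is the ring of diagonal matrices over $S$. Using the diagonal idempotents, view $\Lambda$ as a category with $q$ objects. In every closed string of homogeneous morphisms the total power of $u$ is divisible by $q$. By (T1) and (T5), the fiber of $\bfK(\Lambda)\to\bfK(\Lambda_0)$ is thus $(2q+1)$-connective. Since $2q>n$, its $\pi_{n+1}$ vanishes.
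\end{proof}

\section{Proof of Theorem \ref{upper}}\label{uppersection}

Here is the statement again.

\begin{theoremone}
Let $R$ be a commutative regular noetherian ring, flat over $\Z$, with $R/p$ regular. Then
$$
e_p\big(NK_n(RG,\alpha)\big)\leq b(m,n)+2d.
$$
\end{theoremone}

We compare $C$ with $H$ through an assembly map. If $\cA$ is a $\Z H$-linear category, put $\cA^\sharp=\cA\otimes_{\Z H}\Z C$. Its morphisms are graded by $Q$, and
$$
\cF(H)^\sharp\simeq\cF(C),\qquad\cP(H)^\sharp\simeq\cI(C).
$$
Let $\widetilde\cA$ be the covering category. Its objects are pairs $(a,g)$ with $a\in\cA$ and $g\in Q$, and its morphisms $(a,g)\to(a',g')$ are the morphisms $a\to a'$ of degree $g'g^{-1}$ in $\cA^\sharp$. The group $Q$ acts freely on $\widetilde\cA$ with quotient $\cA^\sharp$, and $a\mapsto(a,1)$ is an equivalence $\cA\to\widetilde\cA$. So $Q$ acts on $\bfE(\cA)$, and there is a natural \emph{assembly map}
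$$
\bfE(\cA)_{hQ}\to\bfE(\cA^\sharp).
$$
Write $\THH(\cA^\sharp)=\bigvee_{g\in Q}\THH(\cA^\sharp)_g$ for the splitting by total degree, and $\widetilde\T$ for the $p$-fold cover of $\T$. The next two lemmas are proved at the end of the section.

\begin{lemma}\label{cover}
The cofiber of the assembly map for $\TC$ is naturally equivalent to
$$
\bigvee_{g\neq1}\Sigma\big(\THH(\cA^\sharp)_g\big)_{h\T}\simeq\bigvee_{g\neq1}\Sigma\,\THH(\cA;g)_{h\widetilde\T}.
$$
Here $\THH(\cA;g)$ is the cyclic bar construction of $\widetilde\cA$ twisted by $g$. Its underlying spectrum is naturally equivalent to $\THH(\cA)$.
\end{lemma}

\begin{lemma}\label{orbits}
Let $X$ be a $1$-connective spectrum with $Q$-action, and let $k=\lfloor(i+1)/(p-1)\rfloor$. Then $p^{k+2}$ annihilates the cokernel of $\pi_{n+1}X\to\pi_{n+1}(X_{hQ})$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{upper} assuming Lemmas \ref{cover} and \ref{orbits}]
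We first let $R$ be as in Section \ref{perm} and $|C|=p^m$, and prove by induction on $m$ that
\begin{equation}\label{cyclic}
p^{b(m,n)}\,\pi_nN\bfK(RC)=0.
\end{equation}
For $m=1$ we have $\cI(C)=\cF(C)$, and this is Lemma \ref{permlemma}(6). For $m\geq2$ put
$$
\bfY_0=N\bfK(\cP(H),\cF(H)),\qquad\bfY=N\bfK(\cI(C),\cF(C)).
$$
We bound the cofiber of $(\bfY_0)_{hQ}\to\bfY$ by treating its analogues for $\TC$ and $\Kinv$ in turn.

By Lemmas \ref{cover} and \ref{permlemma}(4), the cofiber for $\TC$ has the form $\Sigma X_{h\widetilde\T}$, where $X$ is connective and $p^{m-1}\pi_*X=0$. In the homotopy orbit spectral sequence, only the $i+1$ groups $H_{2j}(\mathbb{C}P^\infty;\pi_{n-2j}X)$ with $0\leq j\leq i$ contribute in degree $n$. So $p^{(m-1)(i+1)}$ annihilates $\pi_{n+1}$ of this cofiber.

By (T1) and Lemma \ref{permlemma}(2), the cofiber for $\Kinv$ is that of the assembly map for $\overline\cP=\overline\cP(H)$. Here $\overline\cP^\sharp=\overline\cP[Q]$, whose augmentation to $\overline\cP$ has nilpotent kernel. So this assembly map is the projection $X'\wedge BQ_+\to X'$, with $X'=N\Kinv(\overline\cP)$. The spectrum $X'$ is a module over $\bfK(\F_p)\simeq H\Z_p$. Hence $p$ annihilates the homotopy groups of the cofiber $\Sigma X'\wedge BQ$.

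Combining these two estimates with Lemma \ref{orbits}, we find that the cokernel of $\pi_{n+1}\bfY_0\to\pi_{n+1}\bfY$ is annihilated by $p^{(m-1)(i+1)+k+3}$. Now consider the commutative diagram with exact bottom row
\begin{equation}\label{boundary}
\begin{CD}
\pi_{n+1}\bfY_0 @>\cong>> \pi_nN\bfK(RH)\\
@VVV @VV{\Ind}V\\
\pi_{n+1}\bfY @>\partial>> \pi_nN\bfK(RC) @>>> \pi_nN\bfK(\cI(C)).
\end{CD}
\end{equation}
By Lemma \ref{permlemma}(6), the cokernel of $\Ind$ is annihilated by $p^a$, where $a=b(m,n)-1$. Given $y\in\pi_nN\bfK(RC)$, write $p^ay=\Ind z$. Since $\Res\Ind=p$ and $a\geq b(m-1,n)$, induction gives $pz=p^a\Res y=0$. Thus $p^{a+1}y=0$, which proves \eqref{cyclic}. As explained in Section \ref{perm}, the same bound holds for $NK_n(RC)$.

Next let $R$ be as in the theorem, and let $C\times C'$ be a finite cyclic group with Sylow $p$-subgroup $C$ of order at most $p^m$. By Weibel's theorem,
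$$
NK_n(R[C\times C'])_{(p)}=NK_n(R'C),\qquad R'=R_{(p)}[C'].
$$
The noetherian ring $R'$ is flat over $\Z_{(p)}$ with geometrically regular fibers. By Popescu's theorem it is a filtered colimit of standard smooth $\Z_{(p)}$-algebras \cite[Tags 07GC, 07CI]{St}, and these are \'etale over polynomial rings. So $p^{b(m,n)}$ annihilates $NK_n(R'C)$.

Finally let $\g=G\rtimes_\alpha\langle t\rangle$, and let $\g^+$ be the monoid of elements of nonnegative degree in $t$, so that $R\g^+=(RG)_\alpha[t]$. We now work with ordinary $K$-groups localized at $p$. By Waldhausen's theorem \cite{Wa} (see \cite[Lemma 7]{D}), $NK_n(RG,\alpha)$ injects into the cokernel of $K_n(RG)\to K_n(R\g)$.

The subgroup $Z$ generated by $t^{\operatorname{order}(\alpha)}$ is central, and $F=\g/Z$ has order $|G|\cdot\operatorname{order}(\alpha)$. By Swan \cite[Corollary 4.2]{Sw}, in the Grothendieck ring of $\Z F$-lattices there is a relation
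$$
|F|^2=\sum_L\Ind_L^F\kappa_L
$$
with each $L\leq F$ cyclic. Lattices act on $K$-groups by tensor product, and Frobenius reciprocity holds (see \cite{BL}). Writing $\Delta_L\leq\g$ for the preimage of $L$, we get, for $y\in K_n(R\g)$,
\begin{equation}\label{swan}
|F|^2y=\sum_L\Ind_{\Delta_L}^\g\big(\kappa_L\cdot\Res^\g_{\Delta_L}y\big).
\end{equation}

Each $\Delta=\Delta_L$ is a central extension of a cyclic group, hence abelian. So $\Delta=\Delta_0\times\langle\tau\rangle$, where $\Delta_0=\Delta\cap G$ embeds in $L$ and $\tau$ has positive degree. Choose coset representatives for $\Delta$ in $\g$ with degrees in $[0,\deg\tau)$. They form a basis of $R\g^+$ over $R\Delta_0[\tau]$, and also of $R\g$ over $R\Delta$. So if $y\in NK_n(RG,\alpha)$, then $\Res y$ comes from
$$
K_n(R\Delta_0[\tau])=K_n(R\Delta_0)\oplus NK_n(R\Delta_0).
$$
By the cyclic case, $p^{b(m,n)}\Res y$ lies in the image of $K_n(R\Delta_0)$, and this image is stable under $\kappa_L$. By \eqref{swan}, $p^{b(m,n)+2d}y$ lies in the image of $K_n(RG)$, and is therefore zero.
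\end{proof}

\subsubsection*{The two lemmas on homotopy orbits}

\begin{proof}[Proof of Lemma \ref{cover}]
Model each morphism spectrum of $\cA^\sharp$ as the wedge of the Eilenberg-Mac\,Lane spectra of its homogeneous parts. In simplicial degree $j$, let $\THH(\cA;g)$ be the wedge of smash products of morphism spectra indexed by the strings
$$
x_0\to x_1\to\dots\to x_j\to gx_0
$$
of objects of $\widetilde\cA$. The group $Q$ permutes these summands freely, and the quotient is $\THH(\cA^\sharp)_g$.

For $g=1$ this identifies $\THH(\cA)_{hQ}$ with $\THH(\cA^\sharp)_1$. The Frobenius comes from the diagonal, which repeats a string $p$ times, so it carries every summand to the summand indexed by $1$. Hence the cofiber of the cyclotomic map $\THH(\cA)_{hQ}\to\THH(\cA^\sharp)$ has zero Frobenius. Now (T2) and (T3) give the first formula.

For $g\neq1$, the cyclic operator lifts to $\THH(\cA;g)$, and in degree $j$ its $(j+1)$-st power is the action of the generator $g^{\pm1}$ of $Q$. So the realization has an action of $\widetilde\T=\mathbb R/p\Z$ extending that of $Q$ (see \cite[\S1]{BHM}). Taking homotopy orbits in two stages gives the second formula. Lastly, multiplication by a lift of $g$ to $C$ is a natural isomorphism from the identity of $\widetilde\cA$ to the functor $g$. It identifies the underlying simplicial spectrum with that of $\THH(\widetilde\cA)$.
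\end{proof}

\begin{proof}[Proof of Lemma \ref{orbits}]
Give $EQ$ its usual cell structure, with one free cell in each dimension. Let $[Q]$ be the equivariant stable self-map $S^0\to Q_+\to S^0$ given by the transfer, and put $x=p-[Q]$. It defines a stable cohomotopy class in $\pi^0(BQ_+)$ which vanishes on a point. We claim that $p^{k+1}x$ vanishes on the $(2i+2)$-skeleton.

For $p=2$ we use Toda's theorem \cite{T} that the stable order of the identity of $\mathbb RP^{2j}$ is $2^{\phi(2j)}$. Here $\phi(2j)\leq j+1$ is the number of integers in $[1,2j]$ congruent to $0,1,2$, or $4$ modulo $8$. Take $j=i+1=k$.

For odd $p$, let $F^j\subset\pi^0(BQ_+)$ consist of the classes vanishing on the $(2j-2)$-skeleton. Then $F^j/F^{j+1}$ is a subquotient of the stable cohomotopy of a mod $p$ Moore space. It is annihilated by $p$, and $a\in\Aut Q=\F_p^\times$ acts on it by $a^j$. So it has no invariants unless $p-1$ divides $j$. Since $x\in F^1$ is invariant, $p^kx\in F^{(k+1)(p-1)}\subset F^{i+2}$. This proves the claim.

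Every $y\in\pi_{n+1}(X_{hQ})$ comes from $EQ^{(2i+2)}_+\wedge_QX$, so $p^{k+1}xy=0$. Thus $p^{k+2}y=p^{k+1}[Q]y$. But the action of $[Q]$ on $X_{hQ}$ factors through $(Q_+\wedge X)_{hQ}\simeq X$.
\end{proof}

\section{Proof of Theorem \ref{prime}}

We prove the theorem with a supplement which will be needed in the next section.

\begin{theoremtwo}
$$
NK_n(\Z C_p)\cong\bigoplus_{s=1}^{\ell(n)}~\bigoplus_{\N}\Z/p^s .
$$
Moreover, some element of order at least $p^{\ell(n)-1}$ is fixed by $\Aut C_p$.
\end{theoremtwo}

\begin{proof}
By Lemma \ref{permlemma}(5) with $R=\Z_{(p)}$, the group in question is $\pi_{n+1}N\bfK(\F_p[u])$. Let $T=\THH(\F_p)$. From \cite[\S IV.4]{NS} we need three facts. First, $T$ is equivariantly an algebra over $H\Z$ with trivial action. Second, the fiber of $\varphi:T\to T^{tC_p}$ has homotopy only in degrees $\leq-3$. Third, $\pi_qT^{hC_{p^r}}$ is zero for odd $q$ and is $\Z/p^{r+1}$ for even $q\geq0$.

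Since $N\bfK(\F_p)$ is contractible, (T1) and (T4) give
$$
N\bfK(\F_p[u])\simeq\TC\Big(\bigvee_{w,j\geq1}T\wedge B_{w,j}\Big).
$$
Here
$$
B_{w,j}=(\T_+\wedge_{C_w}S^{2w})\wedge(\T/C_j)_+
$$
is the part of the cyclic bar construction of weight $w$ in $u$ and $j$ in $t$.

The weight $(w,j)\in\Z^2$ is $c=\gcd(w,j)$ times the generator of a maximal cyclic subgroup. Choosing a complement to this subgroup gives $\T/C_w\times\T/C_j\cong\T/C_c\times S^1$, with trivial action on $S^1$. Also $C_w$ preserves the orientation of $S^{2w}$. Hence
\begin{equation}\label{ray}
(T\wedge B_{w,j})^{h\T}\simeq\Sigma^{2w+1}T^{hC_{p^r}}\wedge S^1_+,\qquad r=v_p(c),
\end{equation}
and $(T\wedge B_{w,j})^{t\T}$ is contractible if $r=0$.

Fix $(w,j)$ with $p\nmid\gcd(w,j)$ and put $X_r=T\wedge B_{p^rw,p^rj}$. Then $X=\bigvee_{r\geq0}X_r$ is a cyclotomic summand. Let $s=s(w)$ be the number of $r\geq0$ with $2p^rw\leq n$. By (T5), discarding the $X_r$ with $r\geq s$ does not change $\pi_{n+1}\TC(X)$. By (T2), this group is therefore $\pi_{n+1}$ of the fiber of
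$$
\varphi-\mathrm{can}:\prod_{0\leq r<s}X_r^{h\T}\to\prod_{0<r<s}X_r^{t\T}.
$$

The $C_p$-fixed set of the finite complex $B_{pw,pj}$ is $B_{w,j}$. So the Frobenius of $X_r$ is the smash product of $\varphi:T\to T^{tC_p}$ with a complex of dimension $2p^rw+2$. Consequently $\varphi:X_r^{h\T}\to X_{r+1}^{t\T}$ is an isomorphism on homotopy groups in degrees greater than $2p^rw$. For $r<s$ this includes the degrees $n+1$ and $n+2$. So for $s\geq1$,
$$
\pi_{n+1}\TC(X)\cong\pi_{n+1}X_{s-1}^{h\T}\cong\Z/p^s
$$
by \eqref{ray}, while for $s=0$ the group vanishes.

Now sum over $(w,j)$ using (T3). The sum needs no completion, because $s(w)\leq\ell(n)$. Each value $1\leq s\leq\ell(n)$ occurs infinitely often, namely for $w=p^{\ell(n)-s}$ and every $j$ prime to $p$. This proves the formula.

The group $\Aut C_p$ fixes both the map \eqref{invariant} and the class $u^{p-1}\in\pi_*A$. So it fixes, up to homotopy, the ring map $\F_p[u^{p-1}]\to A$, and it fixes the image of this map on $NK$-groups. On cyclic bar constructions the map is
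$$
\T_+\wedge_{C_w}S^{2(p-1)w}\to\T_+\wedge_{C_{(p-1)w}}S^{2(p-1)w},
$$
which is a mod $p$ homology equivalence. The image therefore contains the summands with $w=p-1$, and $s(p-1)\geq\ell(n)-1$.
\end{proof}

\section{Proof of Theorem \ref{lower}}\label{lowersection}

In this section $R=\Z_{(p)}$ and $n\geq2$. Note that $NK_n(RC)=NK_n(\Z C)$ for a finite $p$-group $C$. The theorem reduces to the following statement about cyclic groups.

\begin{lemma}\label{norm}
Let a finite group $W$ act on a cyclic group $C$ of order $p^m$, and let $H\leq C$ have index $p$. Suppose that one of the following holds.
\begin{enumerate}
\item $m=1$ and $c=\ell(n)-1$.
\item $m\geq2$ and $c=(m-1)i-v_p(i!)-\ell(n+1)$.
\item $p^m=4$ and $c=v_2(i!)-\lfloor\frac{n+1}3\rfloor-2\ell(n+1)$.
\end{enumerate}
Then there is $y\in NK_n(\Z C)$ such that $\sum_{w\in W}wy$ has order at least $p^{c-v_p(|W|)}$ in $NK_n(\Z C)/\Ind NK_n(\Z H)$.
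\end{lemma}

\begin{proof}[Proof of Theorem \ref{lower} assuming Lemma \ref{norm}]
Part (2) of the theorem is vacuous for $m=1$. Otherwise choose a cyclic subgroup $C\leq G$ of order $p$, $p^m$, or $4$, according to the part being proved. Let $\g$ and $Z$ be as in Section \ref{uppersection}. Put $\Delta=C\times Z$ and $W=N_\g(C)/\Delta$, so that $v_p(|W|)\leq d$.

View the class $y$ of the lemma in $K_n(\Z\Delta)$, using the generator of $Z$ of positive degree. Then $\Ind_\Delta^\g y$ lies in $NK_n(\Z G,\alpha)$. If $\gamma\in\g$ does not normalize $C$, then $\Delta\cap\gamma\Delta\gamma^{-1}\subset H\times Z$. The double coset formula therefore gives
$$
\Res^\g_\Delta\Ind_\Delta^\g y\equiv\sum_{w\in W}wy
$$
modulo the image of $K_n(\Z[H\times Z])$. Apply the natural projection $K_n(\Z\Delta)\to NK_n(\Z C)$. It follows that the $p$-part of the order of $\Ind_\Delta^\g y$ is at least $p^{c-d}$.
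\end{proof}

Case (1) of the lemma follows from the supplement to Theorem \ref{prime}. For the other two cases we need a way to detect classes.

\subsubsection*{Maximal cyclic subgroups of $C\times\Z$}

Let $m\geq2$. Let $\bfY_0'$ and $\bfY'$ be the analogues for $\TC$ of the spectra $\bfY_0$ and $\bfY$ of Section \ref{uppersection}, and form the cofiber sequence
\begin{equation}\label{defect}
(\bfY_0')_{hQ}\to\bfY'\to\bfD.
\end{equation}
By (T1) and Lemma \ref{permlemma}(2), the fibers of $\bfY_0\to\bfY_0'$ and $\bfY\to\bfY'$ are sums of spectra $N\Kinv(\F)\simeq\Omega N\TC(\F)$ for finite fields $\F$. We have $\pi_q\TC(\F[t])=0$ for $q\geq2$, since $\mathrm{TR}_q(\F[t])$ is the de Rham-Witt group $W\Omega^q_{\F[t]}$ \cite{H}. So both maps are isomorphisms on $\pi_q$ for $q\geq2$. By Section \ref{uppersection}, the groups $\pi_n\bfY'$ and $\pi_n\bfD$ have finite exponent.

For a finite abelian group $D$, (T4) gives
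$$
N\THH(S[D])\simeq\THH(S)\wedge L(D)_+,\qquad L(D)=\coprod_\gamma L_\gamma.
$$
Here $\gamma$ runs over the elements of positive degree in $D\times\langle t\rangle$, and $L_\gamma$ is equivalent to the corresponding component of the free loop space of $B(D\times\langle t\rangle)$. Evaluation at the base point is an equivalence $L_\gamma\to B(D\times\langle t\rangle)$, and
$$
(L_\gamma)_{h\T}\simeq B\big((D\times\langle t\rangle)/\langle\gamma\rangle\big).
$$
The Frobenius is induced by the $p$-th power map $\psi:L_\gamma\to L_{\gamma^p}$, which commutes with evaluation.

Let $\gamma=gt^{p^r}$ with $1\neq g\in Q$. This element generates a maximal cyclic subgroup of $Q\times\langle t\rangle$ with quotient $\Z/p^{r+1}$. Each of its lifts generates a maximal cyclic subgroup of $C\times\langle t\rangle$ with quotient $\Z/p^{r+m}$. All these quotients are generated by $t$, which fixes the identifications. Let
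$$
U_r=\Sigma H\Z\wedge B(\Z/p^{r+m})_+\longrightarrow V_r=\Sigma H\Z\wedge B(\Z/p^{r+1})_+
$$
be induced by reduction, with cofiber $V_r/U_r$. We will define maps
$$
\Sigma^{\infty+1}B(\Z/p^{r+1})_+\xrightarrow{\ \iota_\gamma\ }\bfD\xrightarrow{\ \theta_\gamma\ }V_r/U_r.
$$

Let $\cF(1)$ be the category of finitely generated free $R$-modules, made $\Z H$-linear by the augmentation, so that $\cF(1)^\sharp=\cF(Q)$. Inflation and coinvariants are $\Z H$-linear functors
$$
\cF(1)\to\cP(H)\to\cF(1)
$$
whose composite is the identity. By Lemma \ref{cover}, the cofibers of the $N\TC$-assembly maps for $\cF(H)$ and $\cF(1)$ are wedges of spectra $\Sigma(\THH(R)\wedge L_{\delta+})_{h\T}$. They are indexed by the elements $\delta$ of positive degree in $C\times\langle t\rangle$, respectively $Q\times\langle t\rangle$, with nontrivial image in $Q$.

Define $\iota_\gamma$ by the unit of $\THH(R)$, the inclusion of the $\gamma$-summand, and inflation. To define $\theta_\gamma$, first use coinvariants to map $\bfD$ to the cofiber of the map between the two wedges. Then project to the summands indexed by $\gamma$ and its lifts, apply the equivariant map $\THH(R)\to HR$, and fold the copies of $U_r$ together. By construction:
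\begin{itemize}
\item[(a)] $\theta_\gamma\iota_\gamma$ is the Hurewicz map followed by $V_r\to V_r/U_r$.
\item[(b)] $\theta_\gamma\iota_{\gamma'}=0$ if $\gamma'\neq\gamma$.
\item[(c)] $\theta_{w\gamma}\circ w=\theta_\gamma$ for $w\in\Aut C$.
\end{itemize}

Put $s=(m-1)i$, and choose $s'>s$ so that $p^{s'-s}$ annihilates $\pi_n\bfY'$ and $\pi_n\bfD$. Reducing coefficients from $\Z/p^{s'}$ to $\Z/p^s$ multiplies the Bockstein by $p^{s'-s}$. Hence:
\begin{itemize}
\item[(d)] The mod $p^s$ reduction of any class in $\pi_{n+1}(\bfY';\Z/p^{s'})$ or in $\pi_{n+1}(\bfD;\Z/p^{s'})$ is the reduction of an integral class.
\end{itemize}

Let $r\geq s'$. On the standard chain complexes of cyclic groups, the map $\Z/p^{r+m}\to\Z/p^{r+1}$ is multiplication by $p^{(m-1)i}=p^s$ in degrees $2i$ and $2i+1$. Hence:
\begin{itemize}
\item[(e)] $\pi_{n+1}(V_r;\Z/p^s)\cong\Z/p^s$ injects into $\pi_{n+1}(V_r/U_r;\Z/p^s)$.
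\end{itemize}
From now on, values of $\theta_\gamma$ are taken in this last group.

The Pontryagin ring $H_*(\Z/p^{r+1};\Z/p^{s'})$ is the tensor product of an exterior algebra on a class $\sigma$ of degree $1$ and a divided power algebra on a class $\beta$ of degree $2$. Both classes come from mod $p^{s'}$ homotopy. The mod $p^{s'}$ Moore spectrum has a unital multiplication, since $s'\geq2$. Forming $\beta^i$ or $\sigma\beta^i$ in stable homotopy, we obtain:
\begin{itemize}
\item[(f)] There is a class $z_r\in\pi_{n+1}(\Sigma^{\infty+1}B(\Z/p^{r+1})_+;\Z/p^{s'})$ whose Hurewicz image is $i!$ times a generator.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{norm} in cases (2) and (3)]
It suffices to find $\gamma$ and $\eta\in\pi_{n+1}\bfY=\pi_{n+1}\bfY'$ with the following property.
\begin{itemize}
\item[($*$)] $\theta_\gamma(\eta)$ has order at least $p^{c+\ell(n+1)}$, and $\theta_{w\gamma}(\eta)=0$ whenever $w\in W$ and $w\gamma\neq\gamma$.
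\end{itemize}
Indeed, put $y=\partial\eta$, with $\partial$ as in \eqref{boundary}, and suppose that $p^e\sum wy$ is induced from $H$. The kernel of $\partial$ is a quotient of $\pi_{n+1}N\bfK(\cI(C))$, so it is annihilated by $p^{\ell(n+1)}$. Thus $p^{e+\ell(n+1)}\sum w\eta$ comes from $\bfY_0$ and vanishes in $\bfD$. By (c) and ($*$), $\theta_\gamma(\sum w\eta)=|W_\gamma|\,\theta_\gamma(\eta)$, where $W_\gamma$ is the stabilizer of $\gamma$. So $e\geq c-v_p(|W|)$.

\emph{Case (2).} We construct $\eta$ from the sphere spectrum. By \cite{BHM} (see \cite[Proposition IV.3.4]{NS}) there is a homotopy cartesian square
$$
\begin{CD}
N\TC(\Sp[Q]) @>>> \Sigma\big(\Sigma^\infty L(Q)_+\big)_{h\T}\\
@VVV @VV{\mathrm{tr}}V\\
\Sigma^\infty L(Q)_+ @>{1-\psi}>> \Sigma^\infty L(Q)_+.
\end{CD}
$$
By naturality, on the components with nontrivial image in $Q$ the upper map is the one obtained from (T2) after collapsing all other components.

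Fix $g\neq1$ and let $\gamma_r=gt^{p^r}$. For $r\geq s'$, place $z_r$ in the $\gamma_r$-summand of the upper right corner. Evaluation sends all the classes $\mathrm{tr}(z_r)$ to the single finite group
$$
\pi_{n+1}\big(\Sigma^\infty B(Q\times\langle t\rangle)_+;\Z/p^{s'}\big).
$$
There are infinitely many subgroups $\langle\gamma_r\rangle$, so two indices $r<r'$ give the same element. Then $\psi^{r'-r+1}\mathrm{tr}(z_r)=\psi\,\mathrm{tr}(z_{r'})$, since both sides lie in the component of $t^{p^{r'+1}}$ and have the same evaluation. So $\mathrm{tr}(z_r-z_{r'})$ is in the image of $1-\psi$, and $z_r-z_{r'}$ lifts to $\pi_{n+1}(N\TC(\Sp[Q]);\Z/p^{s'})$.

Map this lift to $\bfY'$ by linearization and inflation. By (d), its mod $p^s$ reduction comes from an integral class $\eta$. Modulo $p^s$, the image of $\eta$ in $\bfD$ is $\iota_{\gamma_r}(z_r)-\iota_{\gamma_{r'}}(z_{r'})$. By (a), (b), (e), and (f), the class $\theta_{\gamma_r}(\eta)$ is $i!$ times an element of order $p^s$, and ($*$) holds for $\gamma=\gamma_r$.

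\emph{Case (3).} Now $H$ and $Q$ have order $2$ and $s=i$. Fix $\gamma=gt^{2^r}$ with $r\geq s'$. The second condition in ($*$) is vacuous. We will divide $\iota_\gamma(z_r)$ by $i!$ in $\bfD$, and then lift a multiple of the result to $\bfY'$.

The category $\Ch\cP(H)/\Ch\cF(H)$ is generated by its unit, with endomorphism spectrum $A\simeq\tau_{\geq0}\Z^{tH}$. Our action of $Q$ on $\cP(H)$ is the usual conjugation action of $C/H$ on $H$-modules, which is symmetric monoidal. So $A$ is an $E_\infty$-ring with $Q$-action, and the twisted cyclic bar construction $\THH(A;g)$ is an $E_\infty$-ring with $\widetilde\T$-action. By (T1) and Lemma \ref{cover},
$$
\bfY_0'\simeq N\TC(A),\qquad\bfD\simeq\Sigma\big(\THH(A;g)\wedge L(1)_+\big)_{h\widetilde\T}.
$$
Here the comparison maps are equivariant, and they are equivalences because they are so on underlying spectra. Inflation is the inclusion of the unit object. So $\iota_\gamma$ is induced by the unit $\Sp\to\THH(A;g)$ on the component of $t^{2^r}$.

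By \cite[Corollary IV.4.13]{NS}, $A\simeq\THH(\F_2)$ as $E_\infty$-rings. This gives a nonequivariant $E_\infty$-map $H\F_2\to A\to\THH(A;g)$. Now $\THH(\F_2)$ is the free $E_\infty$-ring with circle action on $H\F_2$ \cite[\S IV.2]{NS}, so the map extends to an equivariant ring map $\THH(\F_2)\to\THH(A;g)$. Hence the unit of $\THH(A;g)$ factors equivariantly through $H\Z$ with trivial action, and $\iota_\gamma$ factors through the Hurewicz map.

By (f) and (d) there is therefore a class $\xi\in\pi_{n+1}\bfD$ with $i!\,\xi=\iota_\gamma(z_r)$ modulo $2^s$. As $v_2(i!)<i=s$, properties (a) and (e) give $i!\,\theta_\gamma(\xi)\neq0$. So $\theta_\gamma(\xi)$ has order at least $2^{v_2(i!)+1}$.

The obstruction to lifting $\xi$ in \eqref{defect} lies in $\pi_n((\bfY_0')_{hQ})$. The spectrum $\bfY_0'$ is $(-1)$-connective, as is $\TC$ of any connective ring spectrum, and it is a $Q$-equivariant module over $\bfK(A)$. Since $A\to\F_2$ is $2$-connected, $\bfK(A)\to\bfK(\F_2)\simeq H\Z_2$ is $3$-connected, so $\pi_1\bfK(A)=\pi_2\bfK(A)=0$. The class $x=2-[Q]\in\pi_0(\bfK(A)^{hQ})$ therefore vanishes over the $2$-skeleton of $BQ$. Its power $x^k=2^{k-1}x$ then vanishes over the $(3k-1)$-skeleton.

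Take $k=\lfloor(n+1)/3\rfloor+1$, so that $3k-1\geq n+1$. As in the last paragraph of the proof of Lemma \ref{orbits}, $2^k$ annihilates the cokernel of $\pi_n\bfY_0'\to\pi_n((\bfY_0')_{hQ})$. By Theorem \ref{prime}, $2^{\ell(n+1)}$ annihilates $\pi_n\bfY_0'\cong NK_{n-1}(\Z H)$. So $2^{k+\ell(n+1)}\xi$ lifts to a class $\eta\in\pi_{n+1}\bfY'$, and this class satisfies ($*$).
\end{proof}

\section{Consequences for finite and infinite groups}\label{consequences}

It remains to deduce the three corollaries. Spectra are no longer completed.

\begin{proof}[Proof of Corollary \ref{growth}]
For $n\geq1$ we have $n/2<p^{\ell(n)}\leq pn$, so (1) follows from Theorems \ref{upper} and \ref{lower}(1). Since $v_p(i!)=i/(p-1)+O(\log n)$, the estimate in (2) follows from Theorems \ref{upper} and \ref{lower}(2). This estimate forces exponential growth unless $p^m=4$. In that case Theorem \ref{lower}(3) gives $\log_2\epsilon_n\geq n/6-O(\log n)$. The last assertion follows because only the primes dividing $|G|$ contribute to the exponent \cite{CPT}.
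\end{proof}

For infinite groups we use two calculations of Davis. The first is
\begin{equation}\label{davis}
\nil_n(G\times\Z^k)\cong\bigoplus_{Z}~\bigoplus_{j=0}^{k-1}NK_{n-j}(\Z G)^{\oplus2\binom{k-1}{j}},
\end{equation}
where $Z$ runs over the maximal cyclic subgroups of $\Z^k$ \cite[Theorem 1 and Corollary 2]{D}. For the second, let $V$ be an infinite virtually cyclic group with maximal finite normal subgroup $G_V$. Let $\alpha$ be conjugation by a lift of a generator of the maximal infinite cyclic subgroup of $V/G_V$. Then
\begin{equation}\label{vc}
\nil_n(V)\cong
\begin{cases}
NK_n(\Z G_V,\alpha)\oplus NK_n(\Z G_V,\alpha^{-1})&\text{if }V/G_V\cong\Z,\\
NK_n(\Z G_V,\alpha)&\text{if }V/G_V\cong D_\infty,
\end{cases}
\end{equation}
by \cite[Lemma 7 and Corollary 6]{D}; see also \cite{DKR}. In particular, our bounds apply to the Waldhausen Nil groups of virtually cyclic groups.

\begin{proof}[Proof of Corollary \ref{hyperbolic}]
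For $G\times\Z^k$, combine \eqref{davis} with Corollary \ref{growth}.

A hyperbolic group $\g$ satisfies the Farrell-Jones conjecture in $K$-theory \cite{BLR}. By L\"uck-Weiermann \cite{LW}, $\nil_n(\g)$ is then the sum of the groups $\nil_n(V)$ over the conjugacy classes of maximal infinite virtually cyclic subgroups $V$. An element of finite order commutes with an element of infinite order exactly when it is conjugate into some $G_V$. The finite subgroups of $\g$ have bounded order, so only finitely many pairs $(G_V,\alpha)$ occur up to isomorphism. Now apply \eqref{vc} and Corollary \ref{growth}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fj}]
By \cite[Lemma 10]{D} there is an $\Or\g$-spectrum $\bfN$ with
$$
\pi_q\bfN(\g/V)=\nil_q(V),\qquad H_n^\g(E_{\vc};\bfN)=H_n^\g(E_{\vc},E_{\fin};\bfK).
$$
By hypothesis the last group is $\nil_n(\g)$. For virtually cyclic $V$, the group $\nil_q(V)$ vanishes when $V$ is finite, and also when $q<0$ \cite{FJ}. By \eqref{vc} and Theorem \ref{upper}, there is a constant $c$ with $e_p(\nil_q(V))\leq\ell(n)+c$ for all virtually cyclic $V\leq\g$ and all $q\leq n$. The spectral sequence of the skeleton filtration of $E_{\vc}$ then gives
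$$
e_p(\nil_n(\g))\leq(\dim E_{\vc}+1)(\ell(n)+c).
$$
Since $p^{\ell(n)}\leq pn$ for $n\geq 1$, the corollary follows.
\end{proof}

\begin{remark}\label{credit}
Several ingredients have earlier sources. That $\tau_{\geq0}\Z^{tC_p}$ measures the failure of excision for $\Z C_p$ is due to Land-Tamme \cite{LT2} and to Krause-Nikolaus, and the $K$-theory of this ring spectrum was computed by Bay\i nd\i r-Moulinos \cite{BM}. Theorem \ref{prime} adds a polynomial variable to their work. Its proof follows the pattern of Hesselholt-Madsen \cite{HM} and Speirs \cite{Sp}, and the splitting of a lattice of weights into lines also appears in \cite{AGHL}. The matrix argument in Lemma \ref{permlemma}(6) is the Frobenius-Verschiebung argument of Farrell \cite{F} and Weibel \cite{We}. Assembly over cyclic subgroups in topological cyclic homology was studied by L\"uck-Reich-Rognes-Varisco \cite{LRRV}. Induction from cyclic subgroups is used for the untwisted Nil groups in \cite{CPT}.
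\end{remark}

\begin{remark}
For $m\geq2$ we have not determined the exact rate of exponential growth. Corollary \ref{growth} places every limit point of $(2/n)\log_p\epsilon_n$ within $1/(p-1)$ of $m-1$. We do not know whether this sequence converges.
\end{remark}

\end{document}
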